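# Integral Chow rings of spaces of rational curves in projective space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. For $1\le s\le\min(r,d)$, let $\mathcal M^s(r,d)$ be the stack of degree $d$ maps from a smooth genus 0 curve to $\mathbb P^r$ whose image spans a linear space of dimension at least $s$. Then $\mathcal M^d(d,d)=H(d)$ is the Hilbert scheme of rational normal curves, and $\mathcal M^1(r,d)=\mathcal M_0(\mathbb P^r,d)$.

The best previous results are the following.

- Pandharipande computed the integral Chow ring of $H(d)$ [P1] and the rational Chow ring of $\mathcal M_0(\mathbb P^r,d)$ [P2].
- Cavalieri and Fulghesu computed the integral Chow ring of $\mathcal M_0(\mathbb P^r,d)$ for odd $d$ [CF1]. Their relations are $\alpha_{1,0}$, $\alpha_{1,1}$, and one class $\alpha_{i,0}$ for each prime power $i\le d$. They conjectured that $\alpha_{1,0}$, $\alpha_{1,1}$ and the $\alpha_{p,0}$ for primes $p\mid d$ form a minimal set of relations [CF1, Conjecture 7.2].
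- In 2026 they settled $d=2$, leaving even $d\ge4$ open [CF2].

We compute the integral Chow ring of $\mathcal M^s(r,d)$ for **all** $r,d,s$, and we prove the conjecture. We also compute the Chow ring of the Hilbert scheme of **all** smooth rational curves of degree $d\ge3$ in $\mathbb P^r$, $r\ge3$, after inverting at most the primes 2 and 3.

### Notation

Put $N=r+1$, $C=\mathbb P^1$, $L=\mathcal O(d)$, $E=H^0(L)$ and $W=H^0(\omega^{-1})$, where $\omega=\omega_C$. Let $G=\operatorname{Aut}(C,L)$ and $R=A^*(BG)$.

Let $T\subset G$ be the maximal torus fixing $0$ and $\infty$. Then $\Lambda=A^*(BT)=\mathbb Z[x,u]$, where $x$ and $u$ are the weights of $L$ and $\omega^{-1}$ at $0$. The weight of $L$ at $\infty$ is $y=x-du$. The Weyl involution $w$ exchanges $x$ and $y$ and negates $u$. Put $R_0=\Lambda^w$.

- If $d=2n+1$, then $G=GL(V)$ with $V=H^0(L\otimes\omega^n)$, and $E=\operatorname{Sym}^dV\otimes(\det V)^{-n}$. With $c_i=c_i(V)$,
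$$R=R_0=\mathbb Z[c_1,c_2],\qquad x+y=c_1,\qquad u^2=c_1^2-4c_2.$$
- If $d=2n$, then $G=\mathbb G_m\times PGL_2$ and $L=M\otimes\omega^{-n}$, where $M$ is the standard character of $\mathbb G_m$. Also $E=M\otimes(\operatorname{Sym}^nW-\operatorname{Sym}^{n-2}W)$. With $t=c_1(M)$ and $c_i=c_i(W)$, [P1, Theorem 3] gives
$$R=\mathbb Z[t,c_2,c_3]/(2c_3).$$
Here $x=t+nu$ and $y=t-nu$. The restriction $\operatorname{res}:R\to\Lambda$ sends $c_2\mapsto-u^2$ and $c_3\mapsto0$. We regard $R_0=\mathbb Z[t,c_2]$ as a subring of $R$.

We write $h_m$ for the complete symmetric polynomial of degree $m$.

### Results

Let $I\subset R$ be the ideal generated by the following classes.

1. The two classes
$$a=d\,h_r(x,y),\qquad b=\begin{cases}h_{r+1}(x,y)+nc_1h_r(x,y)&d=2n+1,\\ x^{r+1}+y^{r+1}&d=2n.\end{cases}$$
2. For each odd prime $p\mid d$,
$$\rho_p=\tfrac dp\,h_r(x,y)\;h_r\big((x+y)^{p-1},\,(x+y)^{p-1}-u^{p-1}\big).$$
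3. If $d=2n$, the coefficients of the remainder $\beta_0z^2+\beta_1z+\beta_2$ of $q^{r+1}$ modulo $z^3+c_2z+c_3$, where
$$q=t^2+(d-1)tz+\tbinom d2z^2+n^2c_2.$$
4. If $4\mid d$ and $r$ is even,
$$\rho_4=\tfrac d4\,t^r\big(c_2^r\,h_r(x,y)+c_3^r\big).$$

The degrees of $a,b,\beta_k,\rho_i$ are $r,\ r+1,\ 2r+k,\ ir$.

Let $P_s\subset R$ be generated by the determinants $\det(c_{\mu_i+j-i}(E))_{1\le i,j\le N-s}$ with $d+1\ge\mu_1\ge\dots\ge\mu_{N-s}\ge d+1-s$.

**Theorem 1.** For all $r,d\ge1$ and $1\le s\le\min(r,d)$,
$$A^*(\mathcal M_0(\mathbb P^r,d))=R/I,\qquad A^*(\mathcal M^s(r,d))=R/(I+P_s).$$

For $r=s=d$ we have $I\subset P_d$, since a basis of $E$ has no base point. This gives $A^*(H(d))=R/(c_1(E),\dots,c_{d+1}(E))$, a uniform version of Theorems 1 and 2 of [P1].

**Theorem 2.** If $d$ is odd or $r\ge2$, none of the listed generators of $I$ can be omitted. For odd $d$, the classes $\alpha_{1,0}$, $\alpha_{1,1}$ and $\alpha_{p,0}$ for primes $p\mid d$ minimally generate $I$. Thus the Cavalieri–Fulghesu conjecture is true.

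Now let $d,r\ge3$, and let $H(d,r)$ be the open Hilbert scheme of smooth rational curves of degree $d$ in $\mathbb P^r$. Put $\delta=\binom{d-1}2$. Define $\eta_j\in R^j$ by $\sum\eta_j=1/\Pi$, where
$$\Pi=(1-x)(1-y)(1-x+u)(1-y-u)+\begin{cases}0&d\text{ odd},\\c_3(1-t)&d\text{ even}.\end{cases}$$
Let $J\subset R$ be generated by the following classes for $m=r$ and $m=r+1$:
$$\delta\eta_{m-2},\qquad (d-1)\big(\eta_{m-1}-\tfrac{x+y}2\eta_{m-2}\big),\qquad \eta_m-(x+y)\eta_{m-1}+(x-u)(y+u)\eta_{m-2}.\tag{1}$$
Here $(d-1)(x+y)/2$ is read in $R_0$.

**Theorem 3.** There is a natural surjection $R/J\to A^*(H(d,r))$. It is an isomorphism in codimension less than $2r-4$, and in all codimensions after inverting $\gcd(6,\delta)$. In particular, $A^*(H(d,r))=R/J$ integrally if $d\equiv0,3\pmod{12}$.

We do not determine the remaining 2- and 3-torsion of the kernel in Theorem 3. It is killed by $\delta$, and it can be nonzero (see the end of §7).

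**Sources of the methods.** The envelope by common factors in §2 follows [CF1]. The description of $P_s$ is a case of Pragacz's work [Pr]. The power map in §5.2 comes from [P2]. Detecting classes on a torus and a finite abelian subgroup is a device used for $PGL_p$ in [V]. The main new step is the reduction modulo $x^N$ in §3, which collapses every localization sum to a single term.

## 2. A first presentation

We use equivariant Chow groups [EG1], defined through finite-dimensional mixed spaces $X_G$. We write $\int_Y$ for equivariant pushforward to a point.

We have $\mathcal M^s(r,d)=[X_s/G]$, where $X_s\subset E^N$ consists of the tuples of rank greater than $s$ with no common zero. By excision, its Chow ring is the quotient of $R=A_G^*(E^N)$ by the classes of subvarieties of $(E^N\setminus X_s)_G$. The generic point of such a subvariety gives a form of $(C,L)$ over its function field, together with $N$ sections.

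**Lemma 4.** Let $Q$ be a representation of a linear algebraic group $H$, and let $Y$ be a smooth projective $H$-variety. Let $Q\otimes\mathcal O_Y\to F$ be a surjection of equivariant bundles with kernel $Z$. The image of $A^H_*(Z)\to A_H^*(Q)$ is the ideal of all classes $\int_Y\gamma\,c_{\rm top}(F)$, $\gamma\in A_H^*(Y)$.

If the fibre of $Z_H$ over the generic point of a subvariety $B\subset Q_H$ has a closed point of degree $m$, then $m[B]$ lies in this ideal.

*Proof.* The variety $Z$ is a vector bundle over $Y$, cut out in $Y\times Q$ by a regular section of $F$. This gives the first claim. For the second, push forward the closure of the point. ∎

Let $C_i=\operatorname{Sym}^iC$, and let $L^{[i]}$ be the bundle on $C_i$ with fibre $H^0(L|_D)$ at $D$. For $1\le i\le d$ put
$$\epsilon_i=c_i(L^{[i]})^N,\qquad \alpha_i=\int_{C_i}\epsilon_i,\qquad I_i=\Big\{\int_{C_i}\gamma\epsilon_i:\ \gamma\in A_G^*(C_i)\Big\}.$$
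The ideal $I_i$ lies in degrees at least $ir$. Put $\mathcal I=I_1+\dots+I_d$.

**Proposition 5.** $A^*(\mathcal M_0(\mathbb P^r,d))=R/\mathcal I$ and $A^*(\mathcal M^s(r,d))=R/(\mathcal I+P_s)$.

*Proof.* Apply Lemma 4 to the surjections $E^N\to(L^{[i]})^{\oplus N}$. For a nonzero tuple with a common zero, the base divisor is a rational point of the form of some $C_i$. For the zero tuple, use any rational point of $C_d=\mathbb P(E)$. So $\mathcal I$ is the ideal of classes supported on tuples with a common zero.

For tuples of rank at most $s$, apply Lemma 4 to $Y=\operatorname{Gr}(k,N)$ with $k=N-s$ and $F=\mathcal K^\vee\otimes E$, where $\mathcal K$ is the tautological subbundle. Every nonempty fibre has a rational point. The dual Cauchy formula gives
$$c_{\rm top}(F)=\sum_\lambda s_\lambda(\mathcal K^\vee)\det(c_{\mu_i+j-i}(E)),\qquad \mu_i=d+1-\lambda_{k+1-i},$$
summed over $d+1\ge\lambda_1\ge\dots\ge\lambda_k\ge0$. The Schur class $s_\lambda(\mathcal K^\vee)$ vanishes if $\lambda_1>s$ and is a Schubert class otherwise. Integrating against the dual Schubert basis gives $P_s$. ∎

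To prove Theorem 1 it remains to show $\mathcal I=I$. We check this after localizing at each prime.

The ring $\Lambda$ is free over $R_0$ with basis $1,\theta$, where $\theta=x-nu$ for odd $d$ and $\theta=u$ for even $d$. Restriction to $0\in C$ identifies $A_G^*(C)$ with $\Lambda$. Then $\int_C$ is the operator
$$\partial f=(f-wf)/u,$$
since both are $R_0$-linear and they agree on $1$ and $\theta$. Direct calculation gives $a=\partial(x^N)$ and $b=\partial(\theta x^N)$. Hence
$$I_1=(a,b),\qquad b=(\partial\theta)x^N+(w\theta)a.\tag{2}$$
Here $\partial\theta=1$ for odd $d$ and $\partial\theta=2$ for even $d$.

For even $i$ we have $C_i=\mathbb P(H^0(\omega^{-i/2}))$, the space of lines. Its hyperplane class $z$ generates $A_G^*(C_i)$ over $R$ and restricts to $-iu/2$ at $i[\infty]$.

On $C_2$, the class $z$ takes the values $u,0,-u$ at $2[0]$, $[0]+[\infty]$, $2[\infty]$. The diagonal $\iota:C\to C_2$ is cut out by an invariant quadratic form, so
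$$\iota_*1=2z,\qquad \iota^*z=u.$$
The $R$-basis $z^2,z,1$ of $A_G^*(C_2)$ is dual to $1,z,z^2-u^2$ under $\int_{C_2}$.

## 3. Reduction modulo $x^N$

Let $S=\Lambda/(x^N)$, a subring of $\mathbb Q[x,u^{\pm1}]/(x^N)$. In the larger ring $a=-y^N/u$ is a unit. For $i\ge2$ put
$$g_i=\frac{\prod_{j=1}^{i-1}(y+ju)^N}{i!\,(-u)^{i-1}}.$$
This element is homogeneous of degree $(i-1)r\ge r$, so it lies in $S\otimes\mathbb Q$.

**Lemma 6.** For $\gamma\in A_G^*(C_i)$, the image of $\int_{C_i}\gamma\epsilon_i$ in $S$ is $\gamma|_{i[\infty]}\cdot a\,g_i$.

*Proof.* Apply the localization formula [EG2]. All tangent weights at the fixed points are nonzero multiples of $u$. At a fixed divisor containing $0$, one weight of $L^{[i]}$ is $x$, so the contribution vanishes modulo $x^N$. At $i[\infty]$, the weights of $L^{[i]}$ are $y+ju$ for $0\le j<i$, and the tangent weights are $-u,\dots,-iu$. ∎

**Lemma 7.** Let $p$ be a prime.

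1. If $p\nmid i$, then $g_i\in S_{(p)}$. If $(p,i)\ne(2,4)$, then $pg_i\in S_{(p)}$.
2. If $p\mid d$, then $pg_p\equiv\pm h_r(x^{p-1},x^{p-1}-u^{p-1})$ modulo $pS_{(p)}$.
3. Suppose $4\mid d$. Then $2g_4\in S_{(2)}$ for odd $r$, and $2g_4\in\frac12x^ru^{2r}+S_{(2)}$ for even $r$.

*Proof.* By homogeneity we may set $u=1$.

(1) Put $m=i-1$, and define $\ell$ by $p^\ell\le m<p^{\ell+1}$. Then
$$g_i=\pm\frac{(m!)^r}{i}\binom{x-d+m}{m}^N.$$
For $1\le j\le m$ we have
$$\binom xj=\pm\frac xj\prod_{0<e<j}\Big(1-\frac xe\Big)\in\mathbb Z_{(p)}[x/p^\ell].$$
By Vandermonde's identity, $\binom{x-d+m}m$ lies in the same ring. Since $x^{r+1}=0$, every coefficient of $g_i$ has $p$-adic valuation at least
$$r\big(v_p(m!)-\ell\big)-k,\qquad k=v_p(i).$$
The factor $p^\ell$ of $m!$ shows that $v_p(m!)\ge\ell$. This settles $k\le1$.

For $k\ge2$ it suffices to find other factors of $m!=1\cdot2\cdots m$ of total valuation at least $k-1$. If $\ell\ge k$, take $p^{k-1}$. Otherwise $i=p^k$ and $\ell=k-1$. For odd $p$, take $2p^{k-1}$. For $p=2$ and $k\ge3$, take $2^{k-2}$ and $3\cdot2^{k-2}$.

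(2) Modulo $p$ we have $\prod_{j=1}^{p-1}(x-d+j)\equiv x^{p-1}-1$ and $(p-1)!\equiv-1$. Also $h_r(x^{p-1},x^{p-1}-1)=x^{(p-1)N}-(x^{p-1}-1)^N$.

(3) We have $2g_4=-\frac1{12}(x-d+1)^N(x-d+2)^N(x-d+3)^N$. Modulo $(4,x^N)$ the middle factor is $2Nx^r$. The other two factors have odd constant terms. ∎

## 4. Proof of Theorem 1 at $p$, when $p$ or $d$ is odd

In this section everything is localized at $p$. Then $R=R_0$, and $\partial\theta$ is a unit. By (2), $(a,b)\Lambda=(a,x^N)$. Since $R$ is an $R$-module summand of $\Lambda$, an ideal of $R$ containing $a,b$ is determined by the ideal it generates in $S$.

**Suppose $p\nmid d$.** Then $S/aS=\mathbb Z_{(p)}[x,y]/(x^N,h_r(x,y))$. This ring is spanned by the $x^iy^j$ with $i\le r$ and $j<r$, so it vanishes in degrees at least $2r$. Therefore $\mathcal I=(a,b)=I$.

**Suppose $p\mid d$**, so that $p$ is odd. For $m\ge r$, setting $u=1$ identifies the graded piece $S_m$ with $\mathbb Z_{(p)}[x]/(x^N)$. By Lemma 7(2), it sends $pg_p$ to a unit. Hence every homogeneous element of $S$ of degree at least $pr$ is a multiple of $pg_p$.

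By Lemma 7(1), it follows that $g_i\in g_pS$ for $i>p$. For $i<p$ we have $g_i\in S$. Lemma 6 now gives $\mathcal IS=(a,ag_p)$, and so
$$\mathcal I=(a,b,\alpha_p).\tag{3}$$
Since $x+y\equiv2x\pmod p$, Lemma 7(2) gives
$$\rho_p\equiv\pm\alpha_p\pmod{(a,b)}.\tag{4}$$
Every other $\rho_i$ is a $p$-local multiple of $a$. For even $d$, the $\beta_k$ generate $I_2$ (see §5.1), and $I_2\subset(a,b)$ because $g_2\in S$. Thus $\mathcal I=I$.

## 5. Proof of Theorem 1 at 2, when $d=2n$

### 5.1. The ideal $I_1+I_2$

At the three $T$-fixed points of $C_2$, both $c_2(L^{[2]})$ and $q$ take the values $x(x-u)$, $xy$, $y(y+u)$. Since $\operatorname{res}$ is injective in degrees at most 2, we get $c_2(L^{[2]})=q$. Thus $I_2=(\beta_0,\beta_1,\beta_2)$ integrally.

For the rest of §5, localize at 2 and put
$$I'=I_1+I_2=(a,b,\beta_0,\beta_1,\beta_2).$$
The classes $\rho_p$ with $p$ odd are multiples of $a$. So we must show that $\mathcal I=I'+(\rho_4)$ if $4\mid d$ and $r$ is even, and that $\mathcal I=I'$ otherwise.

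Define an $R_0$-linear map of degree $r$ by
$$\psi:\Lambda\to R_0,\qquad \psi(g)=\tfrac12\partial(x^Ng).$$
Its image is the ideal $K=(a/2,b/2)$ of $R_0$. By (2), $K\Lambda=(x^N,a/2)$. Therefore, for $f\in R_0$,
$$f\in K\iff\text{the image of $f$ in $S$ lies in }(a/2)S.\tag{5}$$

Put $\phi=((x-u)^N-y^N)/u=(d-1)h_r(x-u,y)$. Interpolating $q^N$ at $z=u,0,-u$ gives
$$\begin{aligned}\operatorname{res}\beta_0&=\frac{x^N(x-u)^N-2x^Ny^N+y^N(y+u)^N}{2u^2}=\psi(\phi),\\ \operatorname{res}\beta_1&=\frac{x^N(x-u)^N-y^N(y+u)^N}{2u}=\psi(u\phi),\\ \operatorname{res}\beta_2&=x^Ny^N=\psi(uy^N).\end{aligned}\tag{6}$$
Also $a=\psi(2)$, $b=\psi(2u)$ and $\psi(y^N)=0$. Hence $\operatorname{res}I'$ is the image under $\psi$ of the ideal $(2,y^N,\phi)\subset\Lambda$.

Since $d-1$ is odd, $x-u$ and $y$ are polynomial coordinates on $\Lambda/2$. As in §4, the ring $\Lambda/(2,y^N,\phi)$ then vanishes in degrees at least $2r$. Consequently
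$$\operatorname{res}I'\subset K,\quad\text{with equality in degrees at least }3r.\tag{7}$$

### 5.2. The case of odd $n$

We indicate the degree of the maps by a superscript. The map $(f_j)\mapsto(f_j^n)$ sends base-point-free tuples of degree 2 to base-point-free tuples of degree $d$. It is equivariant for the endomorphism $(\lambda,g)\mapsto(\lambda^n,g)$ of $G$.

The induced map $\sigma:R\to R$ sends $t\mapsto nt$ and fixes $c_2,c_3$. It is therefore a 2-local automorphism, and
$$\sigma\mathcal I^{(d)}\subset\mathcal I^{(2)}=I'^{(2)}.$$
So it suffices to prove $\sigma I'^{(d)}=I'^{(2)}$.

We have $\sigma a^{(d)}=n^Na^{(2)}$ and $\sigma b^{(d)}=n^Nb^{(2)}$. Moreover
$$\sigma q^{(d)}-n^2q^{(2)}=2z\tbinom n2(t+z)=\iota_*\big(\tbinom n2(t+u)\big).$$
Both $\iota^*\sigma q^{(d)}$ and $\iota^*q^{(2)}$ are divisible by $t+u=x^{(2)}$. By the projection formula,
$$(\sigma q^{(d)})^N-n^{2N}(q^{(2)})^N\in\iota_*\big((t+u)^N\Lambda\big).$$
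Integrating against $1,z,z^2-u^2$ gives $\sigma\beta_k^{(d)}\equiv n^{2N}\beta_k^{(2)}$ modulo $I_1^{(2)}$. Hence $\mathcal I=I'$.

### 5.3. The case of even $n$

A bar denotes reduction to $\bar R=R/2=\mathbb F_2[t,c_2,c_3]$.

**Lemma 8.** Let $f\in R$ be homogeneous of degree at least $4r$. If $\operatorname{res}f\in K$ and $t^N\mid\bar f$, then $f\in I'$.

*Proof.* We have $\bar a=\bar b=0$ and $\bar q=t(t+z)$. So $\bar I'=t^N\mathfrak a$, where $\mathfrak a$ is generated by the coefficients of the remainder of $(t+z)^N$ modulo $z^3+c_2z+c_3$. Their degrees are $r-1,r,r+1$.

If $r=1$, then $\mathfrak a=(1)$. Suppose $r\ge2$. At a common zero of the three coefficients over $\bar{\mathbb F}_2$, we have $z^3+c_2z+c_3=(z+t)^3$, which forces $t=c_2=c_3=0$. So the coefficients form a regular sequence, and the Hilbert series of $\bar R/\mathfrak a$ is a polynomial of degree $3r-6$. In both cases, $\bar I'$ and $t^N\bar R$ agree in degrees at least $4r-4$.

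By (7), we may subtract an element of $I'$ from $f$ and assume $\operatorname{res}f=0$. This preserves the condition $t^N\mid\bar f$. Now $f=c_3g$, with $t^N\mid\bar g$ and $\deg g\ge4r-3$. Thus $g\in I'+2R$. Since $2c_3=0$, we get $f\in I'$. ∎

Let $\Gamma\subset PGL_2$ be a Klein four-group. On $\Gamma$, the representation $W$ is the sum of the three nontrivial characters. So restriction embeds $\bar R$ in
$$A^*(B(\mathbb G_m\times\Gamma))/2=\mathbb F_2[t,v_1,v_2],$$
with $c_2\mapsto v_1^2+v_1v_2+v_2^2$ and $c_3\mapsto v_1v_2(v_1+v_2)$.

**Lemma 9.** In $A_G^*(C_i)/(2,t^N)$ we have $\epsilon_i=0$ for even $i\ge6$. For $i=4$,
$$\epsilon_4=N\tfrac d4\,t^rc_3^r\,z(z^3+c_2z+c_3),\qquad z\epsilon_4=0.$$

*Proof.* The ring is free over $\bar R/(t^N)$, so it embeds in its extension of scalars to $\mathbb F_2(v_1,v_2)[t]/(t^N)$. There the projective bundle relation is $\prod_\chi(z+c_1(\chi))^{m_\chi}$, where $m_\chi$ is the multiplicity of the character $\chi$ in $H^0(\omega^{-i/2})$. By the Chinese remainder theorem, we may check the identities on each component of the fixed locus $C_i^\Gamma$.

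Let $\kappa:C\to C/\Gamma\cong\mathbb P^1$ be the quotient map. Stabilizers act trivially on the fibres of $\omega^{-2}$. So, equivariantly, $\omega^{-2}=\kappa^*\mathcal O(1)$ and $L=M\otimes\kappa^*\mathcal O(d/4)$. An invariant effective divisor is uniquely $D_0+\kappa^*D'$, where $D_0$ is a sum of distinct two-point orbits. The components of $C_i^\Gamma$ are obtained by fixing $D_0$.

If $D_0\ne0$, restriction to one orbit in $D_0$ exhibits $M$ as a quotient of $L^{[i]}$. So $t^N\mid\epsilon_i$ on that component.

If $D_0=0$, then $i=4k$ and the component is $\mathbb P^k$, on which $z^{k+1}=0$. The $\Gamma$-invariant summand of $L^{[i]}$ is $M\otimes\mathcal O(d/4)^{[k]}$. The $N$-th power of its top Chern class is a form of degree $kN$ in $t,z$, and is therefore divisible by $t^{kr}$. For $k\ge2$ we have $kr\ge N$. This proves the first claim.

For $k=1$, that power is $(t+\frac d4z)^N=N\frac d4t^rz$, which is killed by $t$ and $z$. The other three eigenbundles are line bundles, and the product of their Chern classes is $c_3$ modulo $(t,z)$. So $\epsilon_4=N\frac d4t^rc_3^Nz$ on this $\mathbb P^1$, in agreement with the stated formulas.

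The other components of $C_4^\Gamma$ are three points. At each of them $z$ is the class of a nontrivial character, so $z^3+c_2z+c_3=0$, and the formulas hold there too. ∎

We now bound $I_i$ for $i\ge3$.

**Odd $i$.** The addition map $C\times C_{i-1}\to C_i$ has degree $i$, and the pullback of $L^{[i]}$ surjects onto $L$. Hence $iI_i\subset I_1$, and so $I_i\subset I'$.

**Even $i$.** The ideal $I_i$ is generated by the classes $f=\int z^k\epsilon_i$, all of degree at least $4r$. By Lemma 6, the image of $f$ in $S$ is
$$(a/2)\cdot(-iu/2)^k\cdot2g_i.$$
Suppose that $i\ge6$, or $k\ge1$, or $r$ is odd. Then $\operatorname{res}f\in K$ by Lemma 7 and (5), and $t^N\mid\bar f$ by Lemma 9. So $f\in I'$ by Lemma 8.

The only remaining class is $\alpha_4$ with $r$ even. The image of $\rho_4$ in $S$ is $(a/2)\cdot\frac12t^ru^{2r}$, and $t\equiv x\pmod 2$. By Lemma 7(3) and (5), $\operatorname{res}(\alpha_4-\rho_4)\in K$.

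Modulo 2 we have $h_r(x,y)\equiv t^r$. By Lemma 9, both $\alpha_4$ and $\rho_4$ are then congruent to $\frac d4t^rc_3^r$ modulo $(2,t^N)$. Lemma 8 gives $\alpha_4-\rho_4\in I'$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Assume that $d$ is odd or $r\ge2$.

**The classes $a,b$.** They have degrees $r$ and $r+1$, and all other generators have larger degree. We have $a\ne0$. Also $b\notin(a)$, because $(a,b)\Lambda_{\mathbb Q}=(x^N,a)$ has height two. So both are needed.

**The class $\rho_p$, $p$ odd.** By §4, all other generators lie in $(a,b)$ after localizing at $p$. By Lemma 7(2), $g_p\notin S_{(p)}$. As $a$ is a nonzerodivisor in $S\otimes\mathbb Q$, it follows that $ag_p\notin aS_{(p)}$. By (4), neither $\alpha_p$ nor $\rho_p$ lies in $(a,b)_{(p)}$.

**The class $\rho_4$.** After localizing at 2, all other generators restrict into $K$. By (5), $\rho_4$ does not.

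**The class $\beta_k$.** Suppose it is redundant, and localize at 2. The odd $\rho_p$ lie in $(a)$, and $\deg\rho_4>2r+2$. So $\beta_k$ lies in the ideal generated by $a$, $b$ and the $\beta_j$ with $j<k$.

The kernel of $\psi$ is $R_0y^N$, because $x^Ng=y^Nw(g)$ forces $y^N\mid g$ with invariant quotient. Since $1,u$ is an $R_0$-basis of $\Lambda$, (6) now gives a nontrivial homogeneous relation $A\phi+By^N=0$ in $\Lambda/2$, of degree $r+k$. But $\phi$ and $y^N$ are coprime there, so such a relation has degree at least $2r+1>r+2$. This is a contradiction.

**The conjecture.** Let $d$ be odd. The formulas in the Main Theorem of [CF1] give $\alpha_{1,0}=a$ and $\alpha_{1,1}=b$. Their class $\alpha_{i,0}$ is the pushforward of the fundamental class of the $i$-th envelope component, which is our $\alpha_i$.

By §4, in particular (3), the classes $a$, $b$ and $\alpha_p$ for primes $p\mid d$ generate $I$ at every prime, hence integrally. By Lemmas 6 and 7(1), $\alpha_{p'}\in(a,b)_{(p)}$ for primes $p'\ne p$, whereas $\alpha_p\notin(a,b)_{(p)}$. So none can be omitted. Their degrees are distinct, so every homogeneous generating set has at least as many elements. ∎

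## 7. Proof of Theorem 3

The scheme $H(d,r)$ is the quotient by $G$ of the open set of tuples in $E^N$ that define embeddings. So $A^*(H(d,r))=R/\mathcal J$ for an ideal $\mathcal J$. Put $J_0=(\eta_j:j\ge r-2)$.

Let $U=E-H^0(L\otimes\omega^2)$, a virtual representation of rank 4. Its $T$-weights are $x,\ x-u,\ y+u,\ y$. For even $d$, involutions in $PGL_2$ have trace zero on $U$, so its restriction to $\mathbb G_m\times\Gamma$ is $M$ times the regular representation of $\Gamma$.

Restriction to $T$, together with restriction to $\mathbb G_m\times\Gamma$ modulo 2 when $d$ is even, is injective on $R$. Comparing these restrictions gives $c(U^\vee)=\Pi$.

### Step 1: $\delta J_0\subset J\subset\mathcal J$

Let $Y\to C_2$ be the $\mathbb P^1$-bundle of rank one quotients of $L^{[2]}$. Let $Z$ be the kernel of $E^N\otimes\mathcal O_Y\to\mathcal O_Y(1)^{\oplus N}$. A tuple fails to define an embedding exactly when it lies in the image of $Z$.

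Define $s_m$ by $\sum s_m=1/c(L^{[2]\vee})$. The class $c_1(\mathcal O_Y(1))^{m+1}$ pushes forward to $s_m$ on $C_2$. So the ideal that Lemma 4 attaches to $Z$ is generated by the coefficients of $s_r$ and $s_{r+1}$ in the basis $z^2,z,1$. It also contains the coefficients of every $s_m$ with $m\ge r$.

Put $\Theta=c(U^\vee)/c(L^{[2]\vee})$. At each $T$-fixed point of $C_2$, the weights of $L^{[2]}$ are two of the four weights of $U$. For even $d$, the same holds at each $\Gamma$-fixed point, where the fibre is $M$ times a representation induced from a subgroup of order 2. These restrictions together detect $A_G^*(C_2)$, so $\Theta$ has no terms of degree greater than 2.

Interpolation at the $T$-fixed points now gives
$$\Theta=\delta z^2+(d-1)\big(1-\tfrac{x+y}2\big)z+(1-x+u)(1-y-u).$$
Since $\sum s_m=\Theta\sum\eta_j$, the coefficients of $s_m$ are the three classes (1). So the ideal attached to $Z$ is $J$, and $\delta J_0\subset J\subset\mathcal J$.

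### Step 2: $\mathcal J\subset J_0$

Let $\mathcal N\subset G$ be the stabilizer of $[0]+[\infty]$. The square of a vector field vanishing at $0$ and $\infty$ is an $\mathcal N$-invariant section of $\omega^{-2}$. Multiplication by it embeds $H^0(L\otimes\omega^2)$ in $E$. In homogeneous coordinates, an $\mathcal N$-invariant complement is
$$U_0=\langle \xi_0^d,\ \xi_0^{d-1}\xi_1,\ \xi_0\xi_1^{d-1},\ \xi_1^d\rangle.$$
Thus $U|_{\mathcal N}=U_0$.

The linear system $U_0$ embeds $C$. So $\mathcal J$ maps to zero in $A_{\mathcal N}^*(X^\circ)$, where $X^\circ\subset U_0^N$ is the set of spanning tuples. Apply Lemma 4 to the $\mathbb P^3$ of rank one quotients of $U_0$. There $\int c_1(\mathcal O(1))^{N+j}=\eta_{r-2+j}$, and all nonempty fibres have rational points. Hence
$$A_{\mathcal N}^*(X^\circ)=A^*(B\mathcal N)/J_0A^*(B\mathcal N).$$

Since $G/\mathcal N=C_2\setminus\iota(C)$, we have $A^*(B\mathcal N)=A_G^*(C_2)/\operatorname{im}\iota_*$. The $R$-linear map $\gamma\mapsto\int_{C_2}(z^2-u^2)\gamma$ kills $\operatorname{im}\iota_*$ and sends $1$ to $1$. It is therefore a retraction $A^*(B\mathcal N)\to R$. Applying it gives $\mathcal J\subset J_0$.

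By Steps 1 and 2, **$\delta$ kills $\mathcal J/J$**.

### Step 3: codimension less than $2r-4$

For a base-point-free tuple $f$, call a scheme-theoretic fibre of $f:C\to\mathbb P^r$ *multiple* if it has length at least 2. The points of $Z$ over $f$ correspond bijectively to the length two subschemes of multiple fibres.

The restriction $E\to H^0(L|_D)$ is surjective for $\deg D\le d+1$. Counting parameters gives these lower bounds for codimensions in $E^N$:

| Condition on the tuple | Codimension at least |
|---|---|
| base scheme contains a divisor of degree 2 | $2N-2=2r$ |
| a fibre of length at least $k$, for $k=3,4$ | $(k-1)r-k$ |
| two distinct multiple fibres | $2N-6=2r-4$ |

Let $B$ be a subvariety of the mixed space of non-embeddings, and let $f$ be its generic tuple. If the base divisor of $f$ is a single point $P$, then the quotient $L|_{2P}\to L|_P$ is a rational point of the fibre of $Z$. So $[B]\in J$ by Lemma 4.

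If $\operatorname{codim}B<2r-4$, the table leaves one other possibility: $f$ has no base point and has a unique multiple fibre, of length 2. This also gives a rational point, so again $[B]\in J$. Thus $\mathcal J=J$ in degrees less than $2r-4$.

### Step 4: primes $p\ge5$ dividing $\delta$

Here $d\ge6$ and $p\nmid d$. So $R_{(p)}=\mathbb Z_{(p)}[x+y,xy]$, and the third class in (1) becomes $h_m(x,y)$. Thus $(R/J)_{(p)}$ is a quotient of
$$\mathbb Z_{(p)}[x+y,xy]/(h_r,h_{r+1})=A^*(\operatorname{Gr}(2,N))_{(p)},$$
which vanishes above degree $2r-2$. It suffices to show that $[B]\in J_{(p)}$ when $\operatorname{codim}B\le2r-2$.

By Step 3 and the table, we may assume that $f$ has no base point and that all its fibres have length at most 3. Suppose first that $f$ has at most four geometric multiple fibres. Each contains at most three length two subschemes. The size of a Galois orbit of such subschemes is then a product of two integers that are at most 4 and 3, so it is prime to $p$. Lemma 4 gives $[B]\in J_{(p)}$.

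It remains to consider tuples with at least five multiple fibres.

**Suppose $d\ge7$.** Five such fibres give five points of $Y$ over pairwise disjoint divisors $D_1,\dots,D_5$. These are five functionals on $E$, up to scale, that annihilate $f$. Any four are independent, since $d+1\ge8$.

If all five are independent, the tuples in question have codimension at least $5N-15\ge2r-1$.

Otherwise there is a relation involving all five. Such a relation is an element of the annihilator of $E$ in $H^0(L|_{D_1+\dots+D_5})^\vee$, and it determines the five functionals. This annihilator has dimension at most 2. So these configurations depend on at most $10+1$ parameters, and the codimension is at least $4N-11\ge2r-1$.

Neither case can occur at the generic point of $B$.

**Suppose $d=6$**, so that $p=5$. By Castelnuovo's bound [H, Chapter 3], a nonplanar integral sextic has arithmetic genus at most 4, hence at most four singular points. So $f$ is a double cover of a twisted cubic, or its image lies in a plane.

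The double covers have codimension at least $3N-2>2r-2$. The tuples of rank at most 3 form an irreducible locus of codimension $4(r-2)$, which exceeds $2r-2$ unless $r=3$.

If $r=3$, then $B$ must be this whole locus, whose class is $c_4(E)$. Since $\delta\eta_1=20(x+y)$, the degree 4 part of $(R/J)_{(5)}$ is a quotient of $A^4(\operatorname{Gr}(2,4))/5=\mathbb Z/5$. Modulo 5,
$$c(E)\equiv(1+x)(1+y)\big((1+x)^5-(1+x)u^4\big),$$
so $c_4(E)\equiv-u^4\equiv-(x-y)^4$. On $\operatorname{Gr}(2,4)$, the class $(x-y)^4=((x+y)^2-4xy)^2$ has degree $2-8+16=10$. Hence $[B]\in J_{(5)}$.

We have shown that $\mathcal J/J$ is killed by $\delta$ and has no $p$-torsion for $p\ge5$. Finally, $\gcd(6,\delta)=1$ exactly when $d\equiv0,3\pmod{12}$. This proves Theorem 3. ∎

**Remark.** The kernel in Theorem 3 can be nonzero in codimension $2r-4$. For $(d,r)=(4,3)$, the class $c_2(E)=10t^2+5c_2$ vanishes on $H(4,3)$, because a smooth rational quartic is not planar. But the degree 2 part of $J$ lies in $3R$.

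## References

- [CF1] R. Cavalieri and D. Fulghesu, *The integral Chow ring of $\mathcal M_0(\mathbb P^r,d)$, for $d$ odd*, Compositio Math. 159 (2023); arXiv:2201.10697.
- [CF2] R. Cavalieri and D. Fulghesu, *The integral Chow ring of $\mathcal M_0(\mathbb P^r,2)$*, arXiv:2604.19713.
- [EG1] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).
- [EG2] D. Edidin and W. Graham, *Localization in equivariant intersection theory and the Bott residue formula*, Amer. J. Math. 120 (1998).
- [H] J. Harris (with D. Eisenbud), *Curves in projective space*, Presses de l'Université de Montréal, 1982.
- [P1] R. Pandharipande, *The Chow ring of the Hilbert scheme of rational normal curves*, arXiv:alg-geom/9607025.
- [P2] R. Pandharipande, *The Chow ring of the non-linear Grassmannian*, arXiv:alg-geom/9604022.
- [Pr] P. Pragacz, *Enumerative geometry of degeneracy loci*, Ann. Sci. École Norm. Sup. 21 (1988), 413–454.
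- [V] A. Vistoli, *On the cohomology and the Chow ring of the classifying space of $PGL_p$*, J. Reine Angew. Math. 610 (2007).
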